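\documentclass[a4paper,runningheads]{llncs}

\usepackage{amsmath,amssymb,stmaryrd}

\newcommand*\mayto[1][]{\mathrel{\overset{#1}{\dashrightarrow}}}
\newcommand*\mustto[1][]{\mathrel{\overset{#1}{\longrightarrow}}}
\newcommand*\sem[1]{\llbracket #1\rrbracket}
\newcommand*\Int{\mathbb Z}
\newcommand*\Nat{\mathbb N}
\newcommand*\Rat{\mathbb Q}
\newcommand*\Real{\mathbb R}
\newcommand*\EXPTIME{\textup{\textsc{Exptime}}}
\newcommand*\op[1]{\mathsf{#1}}
\newcommand*\Chk{\mathrm{Chk}}
\renewcommand*\epsilon{\varepsilon}

\title{The Decidability Border for\\ Thorough Refinement Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The Decidability Border for Thorough Refinement Distance}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
  Weighted modal transition systems specify both the behavior of a
  component and the cost of its actions. Two such specifications are
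  compared by their thorough refinement distance, which measures how far
  an implementation of the first can be from the implementations of the
  second. Deciding whether this distance is at most a given threshold is
  known to be \EXPTIME-hard, but no upper bound has been available. We
  settle the problem for every discounting factor $0<\lambda<1$: it is
  \EXPTIME-complete if $1/\lambda$ is a Pisot number, and undecidable
  otherwise. For rational $\lambda$ it is thus decidable precisely when
  $1/\lambda$ is an integer, although the distance can always be
  approximated in exponential time.

  The undecidability proof passes through discounted-sum automata. We
  show that their universality, containment and equivalence problems are
  undecidable, on finite and on infinite words, for every fixed
  $\lambda$ whose inverse is not a Pisot number. For rational
  $\lambda$, these problems have been open since 2008.
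\end{abstract}

\section{Introduction}

When a system is designed in steps, each new specification has to be
checked against the one it replaces. \emph{Modal transition
  systems}~\cite{Larsen89} support this way of working by separating the
transitions which an implementation \emph{must} have from those which it
\emph{may} have. Bauer, Fahrenberg, Juhl, Larsen, Legay and
Thrane~\cite{WMTS} equip the transitions with intervals of weights,
standing for instance for time or energy, and replace the yes-or-no
refinement check by a distance. Deviations in weight are added up along
executions, and a deviation after $n$ steps is multiplied by $\lambda^n$,
for a fixed \emph{discounting factor} $0<\lambda<1$.

Their theory has two distances. The \emph{modal} distance $d_m$ compares
specifications transition by transition, and its threshold problem is in
$\mathrm{NP}\cap\text{co-NP}$. The \emph{thorough} distance $d_t$
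compares their sets of implementations. As an example, let $S$ allow a
request to be served at a cost in $[0,10]$, and let $S'$ allow it to be
served either at a cost in $[0,5]$ or at a cost in $[6,10]$. Weights are
integers, so $S$ and $S'$ have the same implementations and
$d_t(S,S')=0$. But no single transition of $S'$ covers the one of $S$,
and $d_m(S,S')=5$.

It is thus the thorough distance which describes the implementations,
and one would like to decide whether $d_t(S_1,S_2)\le\epsilon$. This
problem is \EXPTIME-hard~\cite[Theorem~3]{WMTS}, because it contains
thorough refinement of unweighted systems, which is
\EXPTIME-complete~\cite{BKLS12}. To our knowledge, neither a better lower
bound nor any upper bound has been found since.

\medskip
We show that the answer depends on the arithmetic of $1/\lambda$. A
\emph{Pisot number} is a real algebraic integer greater than $1$ whose
other conjugates all have modulus less than $1$; examples are the
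integers $2,3,\dotsc$ and the golden ratio. \emph{If $1/\lambda$ is a
  Pisot number, the problem is \EXPTIME-complete. For every other
  $\lambda$ it is undecidable}, even with a single action, a fixed
specification $S_1$ and a fixed threshold. So it is decidable for
$\lambda=1/2$, and undecidable for $\lambda=2/3$ or $\lambda=0.9$.
Thresholds range over the field $\Rat(\lambda)$; for rational $\lambda$
they are just rational numbers. We also show that, for algebraic
$\lambda$, the distance can be approximated to any given precision in
exponential time.

As a second contribution, we prove that universality, containment and
equivalence of nondeterministic \emph{discounted-sum automata} are
undecidable for the same discounting factors. The obstacle to simulating
a counter machine in this setting is that late events weigh less than
early ones. We get around it by writing each configuration as a block of
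digits whose discounted sum cancels almost completely. What is left over
is measured in units of the discount at the \emph{last} position of the
word. All configurations are then on one scale and can be compared by
linear inequalities. The necessary cancellation is available exactly when
$1/\lambda$ is not a Pisot number.

\paragraph{Related work.}

Thorough distances have been carried over to more general quantitative
specification theories in~\cite{Fah22,FKLT14}, where they are bounded by
modal distances. Our algorithm follows the one of Bene\v s,
K\v ret\'\i nsk\'y, Larsen and Srba~\cite{BKLS12} in treating one state
of $S_1$ against many states of $S_2$ at once. Its numerical part adapts
the \emph{gaps} which Boker and Henzinger~\cite{BH14} use to determinize
discounted-sum automata, exactly for integral $1/\lambda$ and
approximately in general. Real discounting factors for such automata are
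studied by Boker~\cite{Boker24}. The finiteness argument for Pisot
numbers is classical and goes back to Garsia~\cite{Garsia62}.

The comparison problems for discounted-sum automata were raised by
Chatterjee, Doyen and Henzinger~\cite{CDH10}. They are decidable when
$1/\lambda$ is an integer~\cite{BH14}, and are related to the open target
discounted-sum problem~\cite{BHO15}. Boker~\cite{Boker26} lists six open
variants of universality and shows that four of them are interreducible;
our result makes these four undecidable. The closest earlier
undecidability theorem is due to Boker and Hefetz~\cite{BH25} and
requires \emph{several} discounting factors in one automaton. Like them,
we use the scheme of~\cite{ABK22,DDGRT10}, in which a word describes a
computation of a two-counter machine and each run checks one condition on
it. The representation of counters with a single factor is the new part.
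For irrational $\lambda$ it relies on a density theorem of
Feng~\cite{Feng16}, which builds on work of Akiyama and
Komornik~\cite{AK13}.

\paragraph{Structure of the paper.}

Sections~\ref{se:wmts} and~\ref{se:dist} recall the formalism and express
thorough distance through modal distances of implementations.
Section~\ref{se:complex} states the main theorem and proves its upper
bounds. Section~\ref{se:automata}, which can be read on its own, treats
discounted-sum automata, and Section~\ref{se:undec} transfers their
undecidability to specifications.

\section{Specifications and Implementations}
\label{se:wmts}

We use the definitions of~\cite{WMTS}. A \emph{label} is a pair
$(a,[x,y])$, where $a$ belongs to a finite set $\Sigma$ of actions,
$x\in\Int\cup\{-\infty\}$, $y\in\Int\cup\{\infty\}$ and $x\le y$. We
write $k\sqsubseteq\ell$ if $k$ and $\ell$ have the same action and the
interval of $k$ is contained in that of $\ell$. A label $(a,[x,x])$ is an
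\emph{implementation label} of \emph{weight} $x$.

\begin{definition}
  A \emph{weighted modal transition system} (WMTS) consists of a set $S$
  of states, an initial state $s^0$, and labeled \emph{may} transitions
  $s\mayto[k]t$ and \emph{must} transitions $s\mustto[k]t$, such that
  $s\mustto[k]t$ implies $s\mayto[\ell]t$ for some $\ell\sqsupseteq k$.
  It is an \emph{implementation} if the two kinds of transitions coincide
  and carry only implementation labels.
\end{definition}

A WMTS is \emph{finite} if it has finitely many states and transitions,
and \emph{finitely branching} if each state has finitely many outgoing
transitions.

\begin{definition}
  \emph{Modal refinement} $\le_m$ is the largest relation between states
  such that $s_1\le_m s_2$ implies:
  \begin{itemize}
  \item for each $s_1\mayto[k]t_1$ there is $s_2\mayto[\ell]t_2$ with
    $k\sqsubseteq\ell$ and $t_1\le_m t_2$;
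  \item for each $s_2\mustto[\ell]t_2$ there is $s_1\mustto[k]t_1$ with
    $k\sqsubseteq\ell$ and $t_1\le_m t_2$.
  \end{itemize}
  By $\sem S$ we denote the class of implementations whose initial state
  refines $s^0$.
\end{definition}

Adding each must transition of $S$ as a may transition does not change
$\sem S$. We therefore assume that all must transitions are also may
transitions.

\section{Refinement Distances}
\label{se:dist}

Throughout the paper, $0<\lambda<1$ is a fixed real number and
$\beta=1/\lambda$. The distance of two implementation labels is the
absolute difference of their weights if their actions agree, and $\infty$
otherwise. For general labels, $d(k,\ell)=\sup_{k'}\inf_{\ell'}d(k',\ell')$,
taken over the implementation labels $k'\sqsubseteq k$ and
$\ell'\sqsubseteq\ell$. Distances lie in $[0,\infty]$, with
$\sup\emptyset=0$ and $\inf\emptyset=\infty$.

\begin{definition}
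  The \emph{modal refinement distance} is the least solution of
  \begin{equation}
    \label{eq:dm}
    d_m(s_1,s_2)=\max\left\{
      \begin{aligned}
        &\sup_{s_1\mayto[k]t_1}\ \inf_{s_2\mayto[\ell]t_2}
        d(k,\ell)+\lambda d_m(t_1,t_2),\\
        &\sup_{s_2\mustto[\ell]t_2}\ \inf_{s_1\mustto[k]t_1}
        d(k,\ell)+\lambda d_m(t_1,t_2).
      \end{aligned}\right.
  \end{equation}
  The modal distance of two WMTS is that of their initial states. The
  \emph{thorough refinement distance} is
  \begin{equation*}
    d_t(S_1,S_2)=\sup_{I\in\sem{S_1}}\ \inf_{J\in\sem{S_2}}d_m(I,J),
  \end{equation*}
  and $S_1\le_t^\epsilon S_2$ stands for $d_t(S_1,S_2)\le\epsilon$.
\end{definition}

Between implementations, $d_m$ is symmetric and is the implementation
distance of~\cite{WMTS}. In general it satisfies the triangle inequality,
and $s\le_m t$ implies $d_m(s,t)=0$~\cite[Sect.~3]{WMTS}. We use two
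standard facts on least fixed points. First, $d_m\le h$ for every
\emph{pre-fixed point} $h$, that is, every function satisfying
\eqref{eq:dm} with $\ge$ in place of $=$. Second, for finitely branching
systems $d_m=\sup_n d^n$, where $d^n$ is obtained from $d^0=0$ by
applying the right-hand side of~\eqref{eq:dm} $n$ times.

As in~\cite{WMTS}, implementations are taken to be \emph{compactly
  branching}: the pairs $(k,j)$ with $i\mustto[k]j$ form a compact set
under $d(k,k')+d_m(j,j')$, for every state $i$. The next lemma shows that
the finitely branching ones suffice. Its first half is the case
of~\cite[Theorem~1]{WMTS} in which the left system is an implementation.

\begin{lemma}
  \label{le:sup}
  For finite WMTS $S_1$ and $S_2$,
  \begin{equation*}
    d_t(S_1,S_2)=\sup\{d_m(I,S_2)\mid I\in\sem{S_1}
    \text{ finitely branching}\}.
  \end{equation*}
\end{lemma}

\begin{proof}
  Write $F(I)=\inf_{J\in\sem{S_2}}d_m(I,J)$. We first show that
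  $F(I)=d_m(I,S_2)$ for finitely branching $I$. The triangle inequality
  gives $d_m(I,S_2)\le F(I)$. For the converse assume
  $d_m(I,S_2)<\infty$, and let $J$ have as states the pairs
  $(i,t)\in I\times S_2$ with $d_m(i,t)<\infty$, starting from the pair
  of initial states. Whenever $i\mustto[k]j$ and $t\mayto[\ell]t'$
  satisfy
  \begin{equation*}
    d(k,\ell)+\lambda d_m(j,t')\le d_m(i,t),
  \end{equation*}
  put $(i,t)\mustto[k'](j,t')$, where $k'\sqsubseteq\ell$ is the
  implementation label nearest to $k$. The infima in~\eqref{eq:dm} are
  attained, so every transition of $i$ and every must transition of $t$
  is used here. Hence $(i,t)\le_m t$, and $J$ is a finitely branching
  member of $\sem{S_2}$. Also, the function with $h(i,(i,t))=d_m(i,t)$
  and value $\infty$ elsewhere is a pre-fixed point. Thus
  $F(I)\le d_m(I,J)\le d_m(I,S_2)$.

  Now let $I\in\sem{S_1}$ be arbitrary and $\delta>0$. At each state $i$
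  select, by compactness, finitely many transitions such that every
  transition of $i$ is within $\delta$ of a selected one. Select also one
  matching transition for each must transition of each $s\in S_1$ with
  $i\le_m s$. The selected transitions form a finitely branching
  $I'\in\sem{S_1}$.

  Let $j'$ denote the copy in $I'$ of a state $j$, and put
  $\eta=2\delta/(1-\lambda)$. Then $h(i,j')=d_m(i,j)+\eta$ is a pre-fixed
  point. Indeed, the transitions of $j'$ are transitions of $j$. And a
  transition of $i$ can be matched by one of $j$ which is optimal up to
  $\delta$, and this can be replaced by a selected one, at a total cost
  of at most $d_m(i,j)+2\delta+\lambda\eta=h(i,j')$. So
  $d_m(I,I')\le\eta$ and $F(I)\le F(I')+\eta$. Letting $\delta\to0$
  finishes the proof. \qed
\end{proof}

\section{Complexity of Thorough Refinement Distance}
\label{se:complex}

The \emph{threshold problem} asks whether $S_1\le_t^\epsilon S_2$, for
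given finite WMTS $S_1$, $S_2$ and a given $\epsilon\ge0$ in
$\Rat(\lambda)$. Integers are written in binary, and $\epsilon$ is given
by the coefficient lists of two integer polynomials in $\lambda$ whose
quotient it is. We write $\Sigma_1$ for the class of recursively
enumerable sets and $\Pi_1$ for the class of their complements.

\begin{theorem}
  \label{th:main}
  Let $0<\lambda<1$.
  \begin{enumerate}
  \item If $1/\lambda$ is a Pisot number, the threshold problem is
    \EXPTIME-complete.
  \item Otherwise it is undecidable. More precisely, there are a finite
    WMTS $S_1$ with one action and a positive integer $K$, depending only
    on $\lambda$, such that for $\epsilon=K/(1-\lambda)$ it is
    $\Pi_1$-hard to decide whether a given finite $S_2$ with one action
    satisfies $S_1\le_t^\epsilon S_2$.
  \end{enumerate}
\end{theorem}

\begin{theorem}
  \label{th:approx}
  Let $\lambda$ be algebraic. From finite WMTS $S_1$, $S_2$ and a
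  rational $\delta>0$ one can compute in exponential time a value
  $u\in\Rat(\lambda)\cup\{\infty\}$ with
  $d_t(S_1,S_2)\le u\le d_t(S_1,S_2)+\delta$. Moreover, the threshold
  problem is in $\Pi_1$.
\end{theorem}

For algebraic $\lambda$, the problem in the second part of
Theorem~\ref{th:main} is therefore $\Pi_1$-complete. That part is proved
in Section~\ref{se:undec}. The hardness in the first part
is~\cite[Theorem~3]{WMTS}. It uses only the weight $0$, so that the
distance is $0$ or $\infty$, and hence it applies to approximation as
well. The rest of this section proves the upper bounds.

\medskip
Fix $S_1$ and $S_2$, and let the integer $W\ge1$ bound the absolute
values of their finite interval endpoints. Let $X$ be the set of
implementation labels with weights in $[-W-1,W+1]$. The two extreme
weights will stand for arbitrarily large ones. For $k\in X$ and a label
$\ell$ of $S_2$, we accordingly put $\hat d(k,\ell)=\infty$ if $k$ has
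weight $\pm(W+1)$ and $k\not\sqsubseteq\ell$, and
$\hat d(k,\ell)=d(k,\ell)$ otherwise. The finite values of $\hat d$ lie in
$\{0,\dots,2W\}$. Let $B=\lceil 2W/(1-\lambda)\rceil$ and
$V=[0,B]\cup\{\infty\}$.

A \emph{profile} is a map $v:S_2\to V$; it will describe the distances
from one implementation to all states of $S_2$. Suppose that a set $P(s)$
of profiles is given for each $s\in S_1$. An \emph{option} at $s$ is a
triple $(\tau,k,v)$ consisting of a may transition $\tau=(s,\ell,s')$, a
label $k\in X$ with $k\sqsubseteq\ell$, and a profile $v\in P(s')$. A
\emph{choice} at $s$ is a finite set $C$ of options at $s$ in which every
must transition of $s$ occurs. It determines a map
\begin{equation*}
  \Phi(C)(t)=\max\left\{
    \begin{aligned}
      &\max_{(\tau,k,v)\in C}\ \min_{t\mayto[\ell]t'}
      \hat d(k,\ell)+\lambda v(t'),\\
      &\max_{t\mustto[\ell]t'}\ \min_{(\tau,k,v)\in C}
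      \hat d(k,\ell)+\lambda v(t'),
    \end{aligned}\right.
\end{equation*}
which is again a profile because $2W+\lambda B\le B$.

Let $N$ be the number of states of $S_2$ plus the number of must
transitions of $S_1$. For a map $r:V\to V$, let $P_r$ be the least family
such that each $P_r(s)$ contains the zero profile, and contains
$r\circ\Phi(C)$ for every choice $C$ at $s$, over $P_r$, with at most $N$
options. From now on, $P$ denotes $P_r$ for the identity map $r$.

\begin{lemma}
  \label{le:profiles}
  $d_t(S_1,S_2)=\sup\{v(s_2^0)\mid v\in P(s_1^0)\}$.
\end{lemma}

\begin{proof}
  We use Lemma~\ref{le:sup}. For an implementation label $k$, let
  $\hat k\in X$ arise by clipping its weight to $[-W-1,W+1]$. For labels
  $\ell$ of $S_1$ we have $k\sqsubseteq\ell$ if and only if
  $\hat k\sqsubseteq\ell$, and for labels $\ell$ of $S_2$ we have
  $d(k,\ell)\le\hat d(\hat k,\ell)$.

  To prove $\le$, let $I$ be finitely branching. We show by induction on
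  $n$ that for all $i\le_m s$, some $v\in P(s)$ satisfies
  $v\ge d^n(i,\cdot)$. For $n=0$ take $v=0$. For the step, consider each
  transition $i\mustto[k]j$ together with each may transition
  $\tau=(s,\ell,s')$ such that $k\sqsubseteq\ell$ and $j\le_m s'$. Form
  the option $(\tau,\hat k,v')$, with $v'\in P(s')$ chosen so that
  $v'\ge d^n(j,\cdot)$. As $i\le_m s$, these options form a choice $C$ to
  which every transition of $i$ contributes. Hence
  $\Phi(C)\ge d^{n+1}(i,\cdot)$. Now keep only one option for each must
  transition of $s$ and, for each $t\in S_2$, one which attains the first
  maximum in $\Phi(C)(t)$. The result is a choice with at most $N$
  options, and $\Phi$ has not decreased.

  To prove $\ge$, let $k^T$, for $k\in X$ and an integer $T>W$, arise by
  changing a weight $\pm(W+1)$ to $\pm T$. Then
  $d(k^T,\ell)\to\hat d(k,\ell)$ as $T\to\infty$. We show by induction on
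  the derivation of $v\in P(s)$ that there are finite implementations
  $I_T$, with initial states refining $s$, such that
  \begin{equation*}
    \liminf_{T\to\infty}d_m(I_T,t)\ge v(t)\qquad\text{for all }t\in S_2.
  \end{equation*}
  For $v=0$, keep the must transitions of $S_1$, pick a weight from each
  of their intervals, and start in $s$. For $v=\Phi(C)$, take a new
  initial state with, for each $(\tau,k,v')\in C$, a transition labeled
  $k^T$ to a copy of the $T$-th implementation for $v'$ and the target of
  $\tau$. This state refines $s$. The inequality follows
  from~\eqref{eq:dm}, as all maxima and minima there are over finite sets
  whose indices do not depend on $T$. \qed
\end{proof}

The sets $P(s)$ may be infinite, so we round. For a finite $G\subseteq V$
containing $0$, $B$ and $\infty$, let $r_G(x)=\min\{g\in G\mid g\ge x\}$.
The family $P_{r_G}$ can be computed by saturation. There are at most
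$|S_1|\,|G|^{|S_2|}+1$ rounds, and each examines at most
$(1+M_1|X|\,|G|^{|S_2|})^N$ choices per state, where $M_1$ is the number
of may transitions of $S_1$. In a fixed real number field, arithmetic and
comparisons take polynomial time. So for algebraic $\lambda$ the
computation takes exponential time, provided that $G\setminus\{\infty\}$
is a subset of $\Rat(\lambda)$ which can be listed in exponential time.

\begin{proof}[of Theorem~\ref{th:approx}]
  Let $G$ consist of $B$, $\infty$ and the multiples of
  $(1-\lambda)\delta$ in $[0,B]$, and let $r=r_G$. The map $\Phi$ is
  monotone in the profiles of its options. Raising each of these by at
  most $\delta$ raises $\Phi$ by at most $\lambda\delta$, and rounding
  adds at most $(1-\lambda)\delta$. By induction on derivations, each
  $v\in P(s)$ therefore has some $v'\in P_r(s)$ with
  $v\le v'\le v+\delta$, and each $v'\in P_r(s)$ has such a $v\in P(s)$.
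  By Lemma~\ref{le:profiles} we can take
  $u=\max\{v'(s_2^0)\mid v'\in P_r(s_1^0)\}$.

  By the same lemma, $d_t(S_1,S_2)>\epsilon$ holds if and only if an
  enumeration of $P(s_1^0)$ finds a profile with $v(s_2^0)>\epsilon$. So
  the threshold problem is in $\Pi_1$. \qed
\end{proof}

When $\beta$ is a Pisot number, $G$ can be chosen so that rounding does
not affect the comparison with $\epsilon$.

\begin{lemma}
  \label{le:pisot}
  Let $\beta$ be a Pisot number and $\epsilon\in\Rat(\beta)\cap[0,B]$.
  Let $G_0$ be the least set which contains $0$, $B$ and $\epsilon$, and
  which contains $\beta(g-c)$ whenever $g\in G_0$, $c\in\{0,\dots,2W\}$
  and $\beta(g-c)\in[0,B]$. Then $G_0$ is finite and can be listed in
  exponential time.
\end{lemma}

\begin{proof}
  Choose a positive integer $n_0$ of polynomial length with
  $n_0\epsilon\in\Int[\beta]$; then $n_0G_0\subseteq\Int[\beta]$. Let
  $0\le\kappa<1$ bound the moduli of the other conjugates of $\beta$. Let
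  $U$ be the maximum of $B$, $2W/(1-\kappa)$ and the numbers
  $|\varphi(\epsilon)|$, where $\varphi$ ranges over the embeddings of
  $\Rat(\beta)$ in $\mathbb C$. Then $|\varphi(g)|\le U$ for all
  $g\in G_0$ and all $\varphi$. For the identity this holds since
  $G_0\subseteq[0,B]$. For the other embeddings it follows inductively
  from
  \begin{equation*}
    |\varphi(\beta(g-c))|\le\kappa(U+2W)\le U.
  \end{equation*}
  Let $D$ be the degree of $\beta$. The coordinates of $n_0g$ in the
  basis $1,\beta,\dots,\beta^{D-1}$ are integers, and they are obtained
  from the numbers $\varphi(n_0g)$ by the inverse of a fixed Vandermonde
  matrix. So they are $O(n_0U)$. Hence $G_0$ has $O((n_0U)^D)$ elements,
  each of polynomial length, and a graph search lists them. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{th:main}, part~1]
  Profiles have no finite values above $B$. By Lemma~\ref{le:profiles}
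  we may thus replace $\epsilon$ by $\min(\epsilon,B)$. Let
  $G=G_0\cup\{\infty\}$ and $r=r_G$. We claim that
  \begin{equation}
    \label{eq:round}
    r(c+\lambda x)=r(c+\lambda r(x))\qquad
    \text{for }x\in V,\ c\in\{0,\dots,2W,\infty\}.
  \end{equation}
  This is clear if $x$ or $c$ is infinite. Otherwise let $g\in G_0$ and
  $g'=\beta(g-c)$, so that $c+\lambda x\le g$ means $x\le g'$. If $g'<0$,
  then neither $x$ nor $r(x)$ is at most $g'$, and if $g'>B$, then both
  are. In the remaining case $g'\in G_0$, and $x\le g'$ is equivalent to
  $r(x)\le g'$. This proves~\eqref{eq:round}.

  The map $r$ is monotone and fixes $0$ and $\infty$, so it commutes with
  finite maxima and minima. By~\eqref{eq:round}, $r\circ\Phi(C)$ is then
  unchanged when each profile $v$ in $C$ is replaced by $r\circ v$.
  Induction on derivations gives $P_r(s)=\{r\circ v\mid v\in P(s)\}$.
  Since $\epsilon\in G$, we have $x\le\epsilon$ if and only if
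  $r(x)\le\epsilon$. So by Lemma~\ref{le:profiles},
  $S_1\le_t^\epsilon S_2$ holds if and only if $v(s_2^0)\le\epsilon$ for
  all $v\in P_r(s_1^0)$. This can be checked in exponential time. \qed
\end{proof}

\section{Discounted-Sum Automata}
\label{se:automata}

A \emph{discounted-sum automaton} $A$ over a finite alphabet $\Gamma$ has
a finite set $Q$ of states, an initial state $q^0$, and finitely many
transitions $(q,\sigma,\gamma,q')$ with a letter $\sigma\in\Gamma$ and a
weight $\gamma\in\Int$. Every state has at least one transition for each
letter. A run with weights $\gamma_0,\gamma_1,\dotsc$ has value
$\sum_k\lambda^k\gamma_k$. For a finite or infinite word
$w=w_0w_1\dotsm$, we let $A(w)$ be the infimum of the values of the runs
on $w$. (In~\cite{Boker26,BH25,BH14}, it is $\beta$ which is called the
discount factor.)

\begin{theorem}
  \label{th:nda}
  If $\beta$ is not a Pisot number, then it is $\Sigma_1$-hard to decide
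  whether a given discounted-sum automaton $A$ has a word $w$ with
  $A(w)>0$. This holds for finite and for infinite words, with the
  alphabet and the set of weights depending only on $\lambda$.
\end{theorem}

The hypothesis enters only through the following result.

\begin{lemma}[{\cite[Theorem~1.1]{Feng16}}]
  \label{le:dense}
  For a real $\beta>1$ and an integer $m\ge1$, the set
  \begin{equation*}
    Y_m=\Big\{\sum_{h=0}^n y_h\beta^h\Bigm| n\in\Nat,\
    y_h\in\{-m,\dots,m\}\Big\}
  \end{equation*}
  is dense in $\Real$ if and only if $\beta<m+1$ and $\beta$ is not a
  Pisot number.
\end{lemma}

We only need that $Y_m$ is dense for some $m$. For a fraction $\beta=q/p$
in lowest terms with $p\ge2$ this is elementary, as $Y_{q-1}$ contains
$\Int[1/p]$. To see it, write a given $y$ as $y_0+\beta y'$. If
$y\in p^{-k}\Int$ with $k\ge1$, choose $0\le y_0<q$ such that $q$ divides
$p^k(y-y_0)$; then $y'\in p^{-(k-1)}\Int$. If $y$ is a nonzero integer,
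let $y_0$ be its remainder on division by $q$, rounding toward zero; then
$y'$ is an integer with $|y'|<|y|$. Repeating these steps leads to $0$.

From now on $\beta$ is not a Pisot number, and $m$ is fixed so that $Y_m$
is dense.

\medskip
Let $O=\{\op{inc}_j,\op{dec}_j,\op{zero}_j\mid j=1,2\}$ be the set of
operations on two counters. For a sequence $o_1\dotsm o_n\in O^*$ and
$1\le i\le n+1$, let $c_i^j$ be the number of $\op{inc}_j$ minus the
number of $\op{dec}_j$ among $o_1,\dots,o_{i-1}$. The sequence is
\emph{executable} if $c_i^j\ge1$ whenever $o_i=\op{dec}_j$, and
$c_i^j\le0$ whenever $o_i=\op{zero}_j$. The first condition keeps the
counters nonnegative, so the second is a test for zero. A
\emph{two-counter machine} $M$ is a finite automaton over $O$, and it
\emph{halts} if it accepts an executable sequence. Halting is
$\Sigma_1$-complete~\cite{Minsky67}.

Let $\mathcal D=\{-m,\dots,m\}^3$ be the set of \emph{digits}, with
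coordinates numbered $0,1,2$, and let
$\Gamma=\mathcal D\cup O\cup\{\op{start},\op{halt},\$\}$. A word is
\emph{well-formed} if it has the shape
\begin{equation*}
  w=o_0\,u_0\,o_1\,u_1\dotsm o_{n+1}\,u_{n+1}\,\$,
\end{equation*}
where $o_0=\op{start}$, $o_{n+1}=\op{halt}$, the sequence $o_1\dotsm o_n$
is accepted by $M$, and $u_i\in\mathcal D^*$. The well-formed words form
a regular language, and none of them is a proper prefix of another. If
$e$ is the position of $\$$ in $w$, then the block $u_i$ encodes the
vector
\begin{equation*}
  x_i=(x_i^0,x_i^1,x_i^2)=\sum_{k\text{ a position of }u_i}
  \beta^{e-k}\,w_k\ \in\Real^3.
\end{equation*}

The value of counter $j$ will be close to $\log_2(x_i^j/x_i^0)$. For
$o\in O$ and $j\in\{0,1,2\}$, put $\mu_j(o)=8$ if $o=\op{inc}_j$,
$\mu_j(o)=2$ if $o=\op{dec}_j$, and $\mu_j(o)=4$ otherwise. In particular
$\mu_0(o)=4$ for all $o$. A well-formed word is \emph{valid} if
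\begin{align}
  |x_1^j-16|&<1 &&\text{for }j=0,1,2, \label{eq:init}\\
  |x_{i+1}^j-\mu_j(o_i)\,x_i^j|&<1
  &&\text{for }j=0,1,2\text{ and }1\le i\le n, \label{eq:step}\\
  2x_i^j-3x_i^0&>0 &&\text{whenever }o_i=\op{dec}_j, \label{eq:dec}\\
  3x_i^0-2x_i^j&>0 &&\text{whenever }o_i=\op{zero}_j. \label{eq:zero}
\end{align}
Each step is allowed an error. But all multipliers are at least $2$, so
the relative errors have a bounded sum.

\begin{lemma}
  \label{le:valid}
  $M$ halts if and only if there is a valid word.
\end{lemma}

\begin{proof}
  Consider a well-formed word, put $c_i^0=0$, and let
  \begin{equation*}
    p_i^j=\prod_{h=1}^{i-1}\mu_j(o_h)=4^{i-1}\,2^{c_i^j}\ge2^{i-1}.
  \end{equation*}
  Assume \eqref{eq:init} and~\eqref{eq:step}. Dividing \eqref{eq:step} by
  $p_{i+1}^j$ and summing gives
  \begin{equation*}
    \big|x_i^j/p_i^j-16\big|<\sum_{h=1}^i 1/p_h^j<2.
  \end{equation*}
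  Hence $42\cdot4^{i-1}<3x_i^0<54\cdot4^{i-1}$. Likewise
  $2x_i^j>56\cdot4^{i-1}$ if $c_i^j\ge1$, and $2x_i^j<36\cdot4^{i-1}$ if
  $c_i^j\le0$. So given \eqref{eq:init} and~\eqref{eq:step}, the
  conditions \eqref{eq:dec} and~\eqref{eq:zero} hold if and only if
  $o_1\dotsm o_n$ is executable. In particular, $M$ halts if there is a
  valid word.

  Conversely, let $M$ accept an executable sequence $o_1\dotsm o_n$. We
  choose the blocks from right to left, in the order $u_{n+1},\dots,u_1$,
  and let $u_0$ be empty. When $u_i=y_r\dotsm y_1y_0$ is to be chosen,
  the number $\ell$ of letters after it is already fixed, and
  \begin{equation*}
    x_i=\beta^\ell\sum_{h=0}^r\beta^h y_h.
  \end{equation*}
  This vector does not depend on anything to the left of $u_i$. Since
  $\beta^\ell Y_m$ is dense, we can achieve $|x_i^j-16p_i^j|<1/9$ for
  $j=0,1,2$, padding the three coordinates with leading zeros to a common
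  length. Then \eqref{eq:init} holds, and so does \eqref{eq:step} because
  $\mu_j(o_i)\le8$. By the first part of the proof the word is valid.
  \qed
\end{proof}

Conditions \eqref{eq:init}--\eqref{eq:zero} are a conjunction of
inequalities
\begin{equation}
  \label{eq:check}
  a\cdot x_i+b\cdot x_{i+1}+\nu>0\qquad
  (0\le i\le n,\ (a,b,\nu)\in\Chk(o_i)),
\end{equation}
where the finite set $\Chk(o)\subseteq\Int^3\times\Int^3\times\Int$
depends only on the letter $o$. Here $\Chk(\op{start})$
expresses~\eqref{eq:init}, and we put $\Chk(\op{halt})=\emptyset$. For
all these triples and all digits $y$ we have $|a\cdot y|\le8m$,
$|b\cdot y|\le8m$ and $|\nu|\le17$.

We now define an automaton $A_M$ with two kinds of states.
\begin{itemize}
\item The \emph{check states} are $\bot=(0,0,0)$ and the triples
  $(a,b,\nu)$, $(b,0,\nu)$ and $(0,0,\nu)$ for $(a,b,\nu)$ in some
  $\Chk(o)$. They are deterministic. On a digit $y$, a state $(a,b,\nu)$
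  loops with weight $a\cdot y$. On a letter in
  $O\cup\{\op{start},\op{halt}\}$, it moves to $(b,0,\nu)$ with weight
  $0$. On $\$$, it moves to $\bot$ with weight $\nu$. Note that $\bot$
  loops with weight $0$ on all letters.
\item The \emph{control states} are the non-accepting states of a
  complete deterministic automaton for the well-formed words, whose
  initial state is $q^0$. They keep their transitions, with weight $0$,
  except that a transition into an accepting state is redirected to
  $\bot$ and has weight $1$. The unique run using these transitions is
  the \emph{control run}. In addition, on each
  $o\in O\cup\{\op{start}\}$, every control state has a transition of
  weight $0$ to each member of $\Chk(o)$.
\end{itemize}
All weights lie in $[-K,K]$ for $K=17m$.

\begin{lemma}
  \label{le:aut}
  A finite or infinite word $w$ has $A_M(w)>0$ if and only if it has a
  valid prefix.
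\end{lemma}

\begin{proof}
  If $w$ has no well-formed prefix, the control run has value $0$, so
  $A_M(w)\le0$. Otherwise let this prefix end at position $e$. After
  reading it, every run is in $\bot$. The control run has value
  $\lambda^e>0$. Each of the finitely many other runs leaves the control
  run at some $o_i$, $i\le n$, for a state $(a,b,\nu)\in\Chk(o_i)$, and
  every such pair $i$, $(a,b,\nu)$ gives a run. Its value is
  \begin{equation*}
    \sum_{k\text{ in }u_i}\lambda^k\,a\cdot w_k
    +\sum_{k\text{ in }u_{i+1}}\lambda^k\,b\cdot w_k+\lambda^e\nu
    =\lambda^e\,(a\cdot x_i+b\cdot x_{i+1}+\nu).
  \end{equation*}
  So all runs have positive value if and only if \eqref{eq:check} holds.
  \qed
\end{proof}

Lemmas~\ref{le:valid} and~\ref{le:aut} prove Theorem~\ref{th:nda}. The
construction depends on $\lambda$ only through the integer $m$, so it is
effective for every real $\lambda$.

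\begin{corollary}
  \label{co:nda}
  Let $1/\lambda$ not be a Pisot number, for instance a non-integral
  rational. Then universality ($A(w)\le0$ for all $w$), containment
  ($A(w)\le A'(w)$ for all $w$) and equivalence ($A(w)=A'(w)$ for all
  $w$) of discounted-sum automata are undecidable, on finite and on
  infinite words.
\end{corollary}

\begin{proof}
  Universality is the complement of the problem in Theorem~\ref{th:nda},
  and it is containment in an automaton with all weights $0$. The
  disjoint union of $A$ with this automaton, under a new common initial
  state, computes $\min(A,0)$. It is equivalent to $A$ if and only if $A$
  is universal. \qed
\end{proof}

For rational discounting factors, Boker~\cite{Boker26} shows that the
problem of Theorem~\ref{th:nda} is interreducible with the existence of a
nonempty finite word with $A(w)\ge0$, and with the existence of one with
$A(w)=0$. These two problems are hence undecidable as well.

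\section{Undecidability of Thorough Refinement Distance}
\label{se:undec}

It remains to pass from words to implementations. An implementation can
branch, and so it could present different continuations to different runs
of $A_M$. We prevent this by using the two modalities. Control states get
only may transitions, so that a large distance is witnessed by
\emph{some} successor in the implementation. Check states get must
transitions, so that a large distance is inherited by \emph{all} relevant
successors. As the control run is unique, this singles out one path along
which all checks apply.

We use one action and omit it from the labels. Identify $\Gamma$ with
$\{1,\dots,|\Gamma|\}$, put
\begin{equation*}
  \epsilon=\frac K{1-\lambda},\qquad H=2K,
\end{equation*}
and fix an integer $L\ge H+2\epsilon$. Note that
$\epsilon=K+\lambda\epsilon$. The weight $\sigma L$ will say that the
current letter is $\sigma$, and the weight $\rho L+H$ that it is not
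$\rho$.

The WMTS $S_1$ has a state $z$ and states $s_\sigma$ for
$\sigma\in\Gamma$, with $s_{\op{start}}$ initial. For all
$\sigma,\rho\in\Gamma$ it has the transitions
\begin{equation*}
  s_\sigma\mayto[\sigma L]s_\rho,\qquad
  s_\sigma\mustto[\rho L+H]z\quad(\text{if }\rho\ne\sigma),\qquad
  z\mustto[\rho L+H]z.
\end{equation*}
It does not depend on $M$.

Call the check states of $A_M$ other than $\bot$ \emph{active}. The WMTS
$S_2$ has the states of $A_M$ and a further state $\top$, with $q^0$
initial. Each transition $(q,\sigma,\gamma,q')$ of $A_M$ gives a may
transition from $q$ to $q'$ labeled
\begin{equation}
  \label{eq:label}
  [\sigma L+K+\gamma,\ \sigma L+H],
\end{equation}
and this is also a must transition if $q$ is active. Moreover, $\top$ and
all active states have a may transition to $\top$ labeled
$[L,|\Gamma|L+H]$.

The distance to the label~\eqref{eq:label} is $K+\gamma$ from the weight
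$\sigma L$, and it is $0$ from the weight $\sigma L+H$. From the weights
$\rho L$ and $\rho L+H$ with $\rho\ne\sigma$ it is at least $L-H$.

\begin{lemma}
  \label{le:lower}
  If $w$ is an infinite word with $w_0=\op{start}$, then
  $d_t(S_1,S_2)\ge\epsilon+A_M(w)$.
\end{lemma}

\begin{proof}
  Let $I$ have the states $\Nat\cup\{z\}$, with $0$ initial. Give $z$ the
  same loops as in $S_1$, and let
  \begin{equation*}
    n\mustto[w_nL]n+1,\qquad
    n\mustto[\rho L+H]z\quad\text{for }\rho\ne w_n.
  \end{equation*}
  Then $n\le_m s_{w_n}$, so $I\in\sem{S_1}$. For $q\in Q$, let $f(n,q)$
  be $\epsilon$ plus the value of $w_nw_{n+1}\dotsm$ when $A_M$ is
  started in $q$. We have $0\le f\le2\epsilon\le L-H$ and
  \begin{equation*}
    f(n,q)=\min_{(q,w_n,\gamma,q')}K+\gamma+\lambda f(n+1,q').
  \end{equation*}
  On the other hand,
  \begin{equation*}
    d_m(n,q)\ge\min\Big\{L-H,\
    \min_{(q,w_n,\gamma,q')}K+\gamma+\lambda d_m(n+1,q')\Big\}.
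  \end{equation*}
  If $q$ is not active, this follows from the first line
  of~\eqref{eq:dm}, applied to the transition from $n$ to $n+1$. If $q$
  is active, it follows from the second line, applied to the must
  transition of $q$ for the letter $w_n$.

  Let $\theta=\sup_{n,q}\max\{f(n,q)-d_m(n,q),0\}$, which is at most
  $2\epsilon$. The last two displays give $\theta\le\lambda\theta$, so
  $\theta=0$. Hence $d_m(I,S_2)\ge f(0,q^0)=\epsilon+A_M(w)$, and
  Lemma~\ref{le:sup} applies. \qed
\end{proof}

\begin{lemma}
  \label{le:upper}
  If $d_t(S_1,S_2)>\epsilon$, then there is a valid word.
\end{lemma}

\begin{proof}
  By Lemma~\ref{le:sup} there is a finitely branching $I\in\sem{S_1}$
  whose initial state $i_0$ has $d_m(i_0,q^0)>\epsilon$. We may assume
  that all states of $I$ are reachable. Then each of them refines a state
  of $S_1$, so it has at least one transition, and all weights have the
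  form $\rho L$ or $\rho L+H$. We note three facts. In each of them the
  stated bound, extended by $\infty$ to the other pairs of states, is a
  pre-fixed point.
  \begin{enumerate}
  \item[(a)] $d_m(i,t)\le(|\Gamma|L+H)/(1-\lambda)$ for all $i\in I$ and
    $t\in S_2$. Indeed, all states on both sides have transitions, and
    all label distances are at most $|\Gamma|L+H$.
  \item[(b)] $d_m(i,\top)=0$ and $d_m(i,\bot)\le\epsilon$ for all $i$.
    Indeed, $\top$ and $\bot$ have only may loops, which match every
    weight at cost $0$ and at cost at most $K$, respectively.
  \item[(c)] $d_m(i,t)=0$ for all $t\in S_2$ if $i\le_m z$. Indeed, the
    weights leaving such an $i$ are exactly the numbers $\rho L+H$, and
    its successors refine $z$. Every $t$ allows all these weights, and
    every must label contains one of them.
  \end{enumerate}

  Let $i\le_m s_\sigma$, and call a transition of $i$ \emph{main} if it
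  has weight $\sigma L$. Its target refines some $s_\rho$. The other
  transitions of $i$ lead to states refining $z$, and their weights are
  exactly the numbers $\rho L+H$ with $\rho\ne\sigma$. Put
  $E(i,q)=d_m(i,q)-\epsilon$. For a main transition from $i$ to $j$ and a
  transition $(q,\sigma,\gamma,q')$ of $A_M$, consider the inequality
  $d_m(i,q)\le K+\gamma+\lambda d_m(j,q')$, or equivalently
  \begin{equation}
    \label{eq:excess}
    E(i,q)\le\gamma+\lambda E(j,q').
  \end{equation}
  It holds in the following two situations.
  \begin{enumerate}
  \item[(i)] If $q$ is active, it holds for \emph{every} main transition
    of $i$. The first line of~\eqref{eq:dm} is $0$, by the transition to
    $\top$ and~(b). In the second line, the must transitions of $q$ for
    letters $\rho\ne\sigma$ are matched at cost $0$ by~(c), and the one
    for $\sigma$ can be matched by any main transition.
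  \item[(ii)] If $q$ is a control state and $E(i,q)>0$, there is
    \emph{some} main transition of $i$ for which it holds with all
    $\sigma$-transitions of $q$. Here the second line of~\eqref{eq:dm} is
    $0$, as $q$ has no must transitions. In the first line, transitions
    which are not main contribute $0$ by~(c). So the maximum, being
    positive, is attained at a main transition.
  \end{enumerate}

  We now follow a path in $I$, beginning with $i_0$, $w_0=\op{start}$ and
  $q_0=q^0$. Suppose that $i_n\le_m s_{w_n}$ and that $q_n$ is a control
  state with $E(i_n,q_n)>0$. Let $i_{n+1}$ be the target of a main
  transition as in~(ii), and choose $w_{n+1}$ with
  $i_{n+1}\le_m s_{w_{n+1}}$. Let $q_{n+1}$ be the state to which the
  control run moves from $q_n$ on $w_n$. If $q_{n+1}$ is a control state,
  then this move has weight $0$, and \eqref{eq:excess} gives
  $E(i_{n+1},q_{n+1})\ge\beta E(i_n,q_n)>0$, so we can continue. By~(a)
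  this cannot go on forever. Hence $q_{e+1}=\bot$ for some $e$, and
  $w=w_0\dotsm w_e$ is well-formed.

  Take any run of $A_M$ on $w$, and let it first reach $\bot$ after
  $n\le e+1$ steps. Before that, it follows the control run and then
  possibly passes through active states. By (ii) and~(i), each of its
  first $n$ steps satisfies~\eqref{eq:excess} along the path
  $i_0,i_1,\dots,i_n$. Its remaining weights are $0$. If $\alpha$ is its
  value, we obtain with~(b) that
  \begin{equation*}
    0<E(i_0,q^0)\le\alpha+\lambda^nE(i_n,\bot)\le\alpha.
  \end{equation*}
  Thus $A_M(w)>0$, and $w$ is valid by Lemma~\ref{le:aut}. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{th:main}, part~2]
  If $M$ halts, there is a valid word by Lemma~\ref{le:valid}. Any
  infinite extension of it has positive value by Lemma~\ref{le:aut}, so
  $d_t(S_1,S_2)>\epsilon$ by Lemma~\ref{le:lower}. Conversely, if
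  $d_t(S_1,S_2)>\epsilon$, then $M$ halts by Lemmas~\ref{le:upper}
  and~\ref{le:valid}. Hence $S_1\le_t^\epsilon S_2$ if and only if $M$
  does not halt. The system $S_2$ is computed from $M$ and the fixed
  integers $m$ and $L$, while $S_1$ and $\epsilon$ depend only on
  $\lambda$. \qed
\end{proof}

The word consisting of $\op{start}$ followed by infinitely many zero
digits has value $0$. By Lemma~\ref{le:lower}, we therefore have
$d_t(S_1,S_2)\ge\epsilon$ for every $M$, and so it is also undecidable
whether the thorough distance \emph{equals} $\epsilon$.

\section{Conclusion and Further Work}

The \EXPTIME{} lower bound of~\cite{WMTS} for thorough refinement
distance is tight when $1/\lambda$ is a Pisot number, and for all other
discounting factors there is no decision procedure at all. Both halves
come from the integer polynomials in $1/\lambda$ with bounded
coefficients. When their values are discrete, finitely many distances
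need to be told apart; when they are dense, they can hold the counters of
a machine. A designer who uses a rational discounting factor can thus
have exact answers by taking $\lambda=1/n$, and otherwise has to settle
for approximations or for restricted specifications.

Some neighboring questions are not answered here. We have not treated the
strict comparison $d_t(S_1,S_2)<\epsilon$. For irrational $\lambda$ our
hard threshold is irrational, and we make no claim about the restriction
to rational thresholds in that case. Finally, two of the six problems
in~\cite{Boker26} remain open: whether a discounted-sum automaton has an
\emph{infinite} word of value at least $0$, and whether it has one of
value exactly $0$. Our encoding does not reach them, since it relies on a
last position against which all blocks are measured.

\end{document}
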